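\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline{L}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ow}{\overline{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\WF}{WF_A}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Analyticity for Kohn's operator by a CR flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohn's sum of squares of complex vector fields loses derivatives, yet
Derridj and Tartakoff showed that it is analytic hypoelliptic. We give a
short proof of their theorem, based on one CR vector field and a Neumann
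series.
\end{abstract}
\maketitle

\section{Introduction}

J.~J. Kohn \cite{K} introduced the operator
\[
P=LL^*+(\oz^kL)^*(\oz^kL),\qquad
L=\frac{\partial}{\partial z}+i\oz\frac{\partial}{\partial t},
\]
on $\R^3=\C\times\R$, and showed that it is hypoelliptic although it loses
$k-1$ derivatives. This note concerns the analytic counterpart, due to
M.~Derridj and D.~S. Tartakoff \cite{DT}.

\begin{theorem}
Let $k\ge0$ be an integer, $U\subset\R^3$ open and $u\in\mathcal D'(U)$.
If $Pu$ is real analytic in $U$, then so is $u$.
\end{theorem}

The proof in \cite{DT} starts from Kohn's {\it a priori} estimate and
quotes the theorems of Tartakoff \cite{Ta80} and Treves \cite{Tr} for the
region $z\ne0$. It then bounds $\partial_t^pu$ through a corrected
localization of $\partial_t^p$, which is rebuilt on about $\log p$ nested
sets. That scheme was carried over to more degenerate operators in
\cite{Ta06} and \cite{BDKT}. Chinni \cite{C} later gave another proof,
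using Sj\"ostrand's FBI techniques.

We use neither Kohn's estimate, nor the smoothness of $u$, nor the theorems
of Tartakoff and Treves. All points are treated together, and there is no
iteration. We quote only the Cauchy--Kovalevsky theorem and the textbook
properties of the analytic wave front set listed in Section 2.

The idea is to move the solution along a real vector field $X$ that
preserves the directions of $L$ and $\ol$. The field crosses the contact
planes in one sense near the given point, and in the opposite sense on a
shell around it. Once the wave front set is confined to one half of the
characteristic set, the solution extends in the flow parameter $s$ to
$\im s<0$ near the point and to $\im s>0$ on the shell. An orthogonal
projection carries the second extension inward, and the two extensions
together give analyticity.

Several of these ideas have a history. Transversal fields with good
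commutators come from the global theory \cite{Ta76}. Deducing analyticity
from analytic dependence on a group parameter is Angenent's device
\cite{A}, localized for elliptic and parabolic equations in \cite{EPS}.
Closest in spirit is Sj\"ostrand's method \cite{S} of complex deformations
that gain near a point at no cost on a surrounding shell. Here the
deformation comes from a classical CR automorphism group of the Heisenberg
group, so it can be performed directly on the variables $(z,t)$.

\section{Preliminary observations}

Write $x=(z,t)$, let $\tau$ be dual to $t$, and let $e$ be the unit vector
in the $t$ direction. The following facts hold for any distribution $u$.

\smallskip
\noindent(A) \cite[Theorems 8.4.5, 8.5.1, 8.6.1]{H} The set $\WF(u)$ is
invariant under analytic changes of coordinates, and its projection is the
analytic singular support of $u$. For a differential operator $Q$ with
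analytic coefficients,
$\WF(Qu)\subset\WF(u)\subset\WF(Qu)\cup\Char Q$.

\smallskip
\noindent(B) \cite[Corollary 8.4.13]{H} If $u$ has compact support, then
$u=u_++u_-$ with $\WF(u_\pm)\subset\WF(u)\cap\{\pm\tau\ge0\}$.

\smallskip
\noindent(C) \cite[Theorems 8.4.15, 3.1.15]{H} Let $\Gamma$ be an open
convex cone such that $\langle\xi,y\rangle>0$ whenever
$(x_0,\xi)\in\WF(u)$ and $0\ne y\in\overline\Gamma$. Then near $x_0$, $u$ is
the boundary value in $\mathcal D'$ of a function $\tilde u(x+iy)$,
holomorphic for $x$ near $x_0$ and small $y\in\Gamma$, with
\[
|\tilde u|+|\nabla\tilde u|\le C|y|^{-M}.
\]
(The gradient bound is Cauchy's inequality in a slightly larger cone.) A
holomorphic function of polynomial growth in such a wedge is determined by
its boundary value.

\smallskip
\noindent(D) Let $Y$ be a real, nonvanishing analytic vector field on an
open set $\omega$. If $\|Y^Nu\|_{L^2(\omega)}\le C^{N+1}N!$ for all $N\ge0$,
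then $\WF(u)\subset\Char Y$ over $\omega$. Indeed, take coordinates in which
$Y=\partial_1$. With the cut-off functions $\chi_N$ that enter the
definition of $\WF$ in \cite[\S8.4]{H}, Leibniz' rule gives
$|\xi_1|^N|\widehat{\chi_Nu}(\xi)|\le C'(C'N)^N$, which excludes the
directions with $\xi_1\ne0$.

\smallskip
We now make three reductions. First, the map
\[
(z,t)\mapsto\bigl(z+c,\ t+t_0-2\im(\overline cz)\bigr)
\]
preserves $L$, $\ol$ and Lebesgue measure. So it is enough to prove
analyticity near $0$ for the operators
\[
P=D^*D,\qquad Dv=(\ol v,\ bLv),\qquad b=(\oz+\overline c)^k,\quad c\in\C.
\]
If $c\neq0$, we work in a neighborhood of $0$ on which $z\ne-c$.

Second, the real form $\theta=dt-i\oz\,dz+iz\,d\oz$ annihilates $L$ and
$\ol$. The principal symbol of $P$ is $1+|b|^2$ times the squared modulus of
the symbol of $L$, so
\[
\Char P=\Sigma^+\cup\Sigma^-,\qquad
\Sigma^\pm=\{(x,\tau\theta_x):\pm\tau>0\}.
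\]
Cut $u$ off away from $0$ and apply (A) and (B). Near $0$ we get
$u=u_++u_-$ with $\WF(u_\pm)\subset\Sigma^\pm$. The wave front set of
$Pu_+=Pu-Pu_-$ lies in $\Sigma^+\cap\Sigma^-=\emptyset$ there, so both
$Pu_\pm$ are analytic. The plane $\operatorname{Re}z=0$ is noncharacteristic
at $0$, so by the Cauchy--Kovalevsky theorem we can subtract analytic
functions from $u_\pm$ to make $Pu_\pm=0$. We may therefore assume that, in
a ball $U$ about $0$,
\begin{equation}\label{red}
Pu=0,\qquad \WF(u)\subset\Sigma^+.
\end{equation}
The case of $\Sigma^-$ is the same, with the signs of $y$, $\ep$ and
$\im s$ reversed in what follows.

Third, {\it it suffices to show that $Du$ is analytic near $0$.} The
analytic complex vector fields $Z$ for which $Zu$ is analytic near $0$ form
a Lie algebra. Since $[\ol,L]=2i\partial_t$ commutes with $\ol$, and
$\ol^{\,k}b=k!$, we have
\[
(\ad\ol)^{k+1}(bL)=2i\,(k+1)!\,\partial_t .
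\]
Thus if $Du$ is analytic, so is $\partial_tu$. Then (A) gives
$\WF(u)\subset\Sigma^+\cap\{\tau=0\}=\emptyset$ near $0$.

To work with smooth functions, apply (C) at $0$ with a narrow cone about
$e$, shrink $U$, and set
\[
u^\ep(x)=\tilde u(x+i\ep e)\qquad(\ep>0\text{ small}).
\]
Then $u^\ep$ is analytic in $U$ and $u^\ep\to u$ in $\mathcal D'(U)$. Also
$Pu^\ep=0$, because $P\tilde u$ has boundary value $0$ and the coefficients
of $P$ do not involve $t$.

Let $\Delta^\pm=\{s\in\C:|s|\le r,\ \pm\im s\ge0\}$, where $r>0$ will be
decreased finitely many times. By holomorphic on $\Delta^\pm$ we mean
continuous there and holomorphic in the interior.

\begin{lemma}
Let $Y$ be a real analytic vector field with real coefficients, and suppose
$\theta(Y)>0$ on a compact set $K\subset U$. There are a neighborhood $W$ of
$K$ and constants $r,C,M$ with the following property. For $0<\ep<r$, the
function $u^\ep(\exp(sY)x)$ extends from $W\times[-r,r]$ to a smooth
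function $V$ on $W\times\Delta^+$, holomorphic in $s$, with
\[
|V|+|\nabla_xV|\le C(\im s)^{-M}.
\]
\end{lemma}

\begin{proof}
By compactness and uniqueness of continuation in $s$, we need only consider
$x$ near a point $x_0\in K$. Since $\theta_{x_0}$ is positive on $e$ and on
$Y(x_0)$, some open convex cone $\Gamma$ contains both vectors and has
$\theta_{x_0}>0$ on $\overline\Gamma\setminus\{0\}$. Let $\tilde u_0$ be the
extension given by (C) for $x_0$ and $\Gamma$. By uniqueness,
$\tilde u_0(x+i\ep e)=u^\ep(x)$ for $x$ near $x_0$ and small $\ep$. The flow
of $Y$ is holomorphic in $(x,s)$ near $(x_0,0)$, and we put
\[
V(x,s)=\tilde u_0\bigl(\exp(sY)x+i\ep e\bigr).
\]
As the flow is real for real $x$ and $s$, the imaginary part of the argument
is
\[
y=\ep e+(\im s)\bigl(Y(x_0)+O(|s|+|x-x_0|)\bigr).
\]
For $r$ small, $s\in\Delta^+$ and $x$ near $x_0$, this vector is small and
lies in $\Gamma$. Applying $\theta_{x_0}$ to it shows that
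$\im s\le C|y|$. The bound now follows from (C).
\end{proof}

\section{The vector field $X$ and its commutators}

Let $w=t+i|z|^2$, so that $\ol z=\ol w=0$. Fix $\delta>0$ so small that
$\Omega=\{|w|<2\delta\}$ has closure in $U$, and define the real vector
field
\[
X=wz\,\partial_z+\ow\,\oz\,\partial_{\oz}
+(t^2-|z|^4-\delta^2)\,\partial_t .
\]
It satisfies $Xz=wz$, $Xw=w^2-\delta^2$ and
\begin{equation}\label{sign}
\theta(X)=|w|^2-\delta^2 .
\end{equation}
Its commutation relations are
\[
[X,L]=-(t+3i|z|^2)L,\qquad [X,\ol]=-(t-3i|z|^2)\ol .
\]
To check the first, apply both sides to $z$, $\oz$ and $\ow$; the second is
its conjugate. Moreover $Xb=\beta b$, where $\beta=k\ow$ if $c=0$ and
$\beta=k\ow\,\oz/(\oz+\overline c)$ otherwise. Hence $[X,D]=\Lambda D$, with
the analytic matrix
\[
\Lambda=\diag(-t+3i|z|^2,\ \beta-t-3i|z|^2).
\]
Write $\Phi_s=\exp(sX)$ and $v_s=v\circ\Phi_s$. Integrating this relation
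along the flow gives, near $\overline\Omega$ and for small real $s$,
\begin{equation}\label{flow}
(Dv)\circ\Phi_s=E_s\,Dv_s,\qquad
E_s=\exp\int_0^s\Lambda\circ\Phi_\sigma\,d\sigma .
\end{equation}

Let $J_s$ be the Jacobian of $\Phi_s$ and put $B_s=I-J_sE_s^*E_s$. The
matrices $E_s$ and $B_s$ are real analytic in $(x,s)$ near
$\overline\Omega\times\{0\}$, with $E_0=I$ and $B_0=0$. For small $r$ they
therefore extend holomorphically to $|s|\le r$, with
\[
\|E_s\|\le2,\qquad\|B_s\|\le\tfrac12
\]
as multiplication operators on $L^2(\Omega;\C^2)$. In this Hilbert space,
let $\Pi$ be the orthogonal projection onto the closure of
$D\,C_0^\infty(\Omega)$. By the Neumann series,
\[
R_s=(I-\Pi B_s)^{-1}(I-\Pi)
\]
is holomorphic for $|s|\le r$, and $\|R_s\|\le2$. Finally, fix
$\chi\in C_0^\infty(\Omega)$ equal to $1$ where $|w|\le3\delta/2$.

\begin{proposition}
If $v\in C^\infty(U)$ and $Pv=0$, then for $-r\le s\le r$,
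\begin{equation}\label{key}
Dv_s=R_s\,D\bigl((1-\chi)v_s\bigr)\quad\text{in }L^2(\Omega;\C^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in C_0^\infty(\Omega)$. Test $Pv=0$ against $\psi\circ\Phi_{-s}$,
change variables by $\Phi_s$, and use \eqref{flow}:
\[
0=\bigl(Dv,\ D(\psi\circ\Phi_{-s})\bigr)_{L^2}
=\bigl((I-B_s)Dv_s,\ D\psi\bigr)_{L^2}.
\]
Thus $\Pi B_sDv_s=\Pi Dv_s$. Since $\chi v_s\in C_0^\infty(\Omega)$, we also
have $(I-\Pi)D(\chi v_s)=0$. Therefore
\[
(I-\Pi B_s)Dv_s=(I-\Pi)Dv_s=(I-\Pi)D\bigl((1-\chi)v_s\bigr).\qedhere
\]
\end{proof}

\section{Proof of the Theorem}

Let $u$ satisfy \eqref{red} and let $\omega=\{|w|<\delta/2\}$. For real $s$,
consider the function with values in $L^2(\omega;\C^2)$
\[
F_\ep(s)=(Du^\ep)\circ\Phi_s\big|_\omega=E_s\,Du^\ep_s\big|_\omega .
\]
All constants below, including $r$, are independent of $\ep$.

By \eqref{sign}, $\theta(-X)>0$ on $\overline\omega$. The Lemma with $Y=-X$
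extends $F_\ep$ holomorphically to $\Delta^-$.

By \eqref{sign} again, $\theta(X)>0$ on the shell
$K=\{3\delta/2\le|w|\le2\delta\}$, and $1-\chi$ vanishes in
$\Omega\setminus K$. The Lemma with $Y=X$ extends
$D((1-\chi)u^\ep_s)$ holomorphically to $\Delta^+$, with values in
$L^2(\Omega;\C^2)$. So \eqref{key}, with $v=u^\ep$, extends $F_\ep$ to
$\Delta^+$ as well.

The two extensions agree on $[-r,r]$. By Morera's theorem $F_\ep$ is
holomorphic in $|s|<r$ and continuous in $|s|\le r$. The bounds in the Lemma
and those on $E_s$ and $R_s$ give, for some integer $M$,
\[
\|F_\ep(s)\|_{L^2(\omega)}\le C|\im s|^{-M}.
\]
On the circle $|s|=r$ we have $|s^2-r^2|=2r|\im s|$. The maximum principle,
applied to $(s^2-r^2)^MF_\ep(s)$, shows that
$\|F_\ep(s)\|_{L^2(\omega)}\le C'$ for $|s|\le r/2$. Since
$F_\ep^{(N)}(0)=X^NDu^\ep$, Cauchy's inequalities bound
$\|X^NDu^\ep\|_{L^2(\omega)}$ by $C'(2/r)^NN!$. Letting $\ep\to0$ and using
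weak compactness in $L^2$, we obtain
\[
\|X^NDu\|_{L^2(\omega)}\le C'(2/r)^NN!\qquad(N=0,1,2,\dots).
\]

By (D), both components of $Du$ have their analytic wave front set over
$\omega$ in $\Char X$. By (A) and \eqref{red}, it also lies in $\Sigma^+$.
These two sets are disjoint over $\omega$, because $\theta(X)\ne0$ there.
Hence $Du$ is analytic in $\omega$, and by the third reduction of Section 2,
$u$ is analytic near $0$. \qed

\begin{remark}
The loss of derivatives never appears, because no norm of $v$ is ever
bounded by a norm of $Dv$. For the same reason the argument does not give
Kohn's Sobolev estimates.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} S.~B. Angenent, {\it Nonlinear analytic semiflows}, Proc. Roy.
Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{BDKT} A. Bove, M. Derridj, J.~J. Kohn and D.~S. Tartakoff,
{\it Sums of squares of complex vector fields and (analytic-)
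hypoellipticity}, Math. Res. Lett. {\bf 13} (2006), 683--701.

\bibitem{C} G. Chinni, {\it A proof of hypoellipticity for Kohn's operator
via FBI}, Rev. Mat. Iberoam. {\bf 27} (2011), 585--604.

\bibitem{DT} M. Derridj and D.~S. Tartakoff, {\it Analyticity and loss of
derivatives}, appendix to \cite{K}, 982--986; arXiv:math/0504149.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, {\it A new approach to
the regularity of solutions for parabolic equations}, in: Evolution
Equations, Lecture Notes in Pure and Appl. Math. {\bf 234}, Dekker, 2003,
167--190.

\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{K} J.~J. Kohn, {\it Hypoellipticity and loss of derivatives}, Ann.
of Math. (2) {\bf 162} (2005), 943--986.

\bibitem{S} J. Sj\"ostrand, {\it Analytic wavefront sets and operators with
multiple characteristics}, Hokkaido Math. J. {\bf 12} (1983), 392--433.

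\bibitem{Ta76} D.~S. Tartakoff, {\it On the global real analyticity of
solutions to $\square_b$ on compact manifolds}, Comm. Partial Differential
Equations {\bf 1} (1976), 283--311.

\bibitem{Ta80} D.~S. Tartakoff, {\it The local real analyticity of solutions
to $\square_b$ and the $\overline\partial$-Neumann problem}, Acta Math.
{\bf 145} (1980), 177--204.

\bibitem{Ta06} D.~S. Tartakoff, {\it Analyticity for singular sums of
squares of degenerate vector fields}, Proc. Amer. Math. Soc. {\bf 134}
(2006), 3343--3352.

\bibitem{Tr} F. Treves, {\it Analytic hypo-ellipticity of a class of
pseudodifferential operators with double characteristics and applications to
the $\overline\partial$-Neumann problem}, Comm. Partial Differential
Equations {\bf 3} (1978), 475--642.

\end{thebibliography}
\end{document}
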